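\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathcal{P}}
\def\HH{\mathcal{H}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\Ab{A_{\bar1\bar1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Determinant of the $P'$-operator on Pseudo-Einstein 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} We compute, with explicit constants, how the determinant of the $P'$-operator on pluriharmonic functions depends on the pseudo-Einstein contact form. The formula contains a Fredholm determinant built from the angles between CR and anti-CR functions. It replaces the local formula stated by Maalaoui, which fails already on the sphere. We also correct the formula for the conformal index. As a consequence, the scaling invariant determinant is unbounded above and below on strictly convex hypersurfaces of $\C^2$ that do not bound a biholomorphic image of the ball. On the sphere, the standard contact form is a local extremal, and a global one among axially symmetric forms.

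\section{Introduction and statement of the results}

On a closed surface, Polyakov's formula \cite{Pol} expresses the conformal variation of the determinant of the Laplacian through the Onofri energy, and the extremal metrics have constant curvature \cite{OPS}. In dimension four, Branson and {\O}rsted \cite{BO} wrote the corresponding variation as a combination of three explicit functionals. Chang and Yang \cite{CY} then found extremals under a condition on the coefficients. These results rely on the locality of the constant term of the heat kernel.

Consider now a closed, connected, embeddable, strictly pseudoconvex CR 3-manifold $M$. A contact form $\theta$ has volume form $d\nu=\theta\wedge d\theta$, volume $V(\theta)$, Webster curvature $R$ and torsion $A_{11}$. It is pseudo-Einstein if $R_1=iA_{11,\bar1}$. The other pseudo-Einstein forms are then $\tilde\theta=e^w\theta$, with $w$ in the space $\P$ of smooth pluriharmonic functions. We write $\Delta_bu=u_{1\bar1}+u_{\bar11}$ and $|\nabla_bw|^2=2|w_1|^2$. The substitutes for the Paneitz operator and the $Q$-curvature are \cite{BFM,CaY,Hi2}
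$$P'u=4\Delta_b^2u-8\im(A_{11}u_{\bar1})_{,\bar1}-4\re(Ru_1)_{,\bar1},\qquad Q'=-2\Delta_bR+R^2-4|A|^2 .$$
Neither $\int uP'v\,d\nu$, for $u,v\in\P$, nor $\int Q'd\nu$ depends on the pseudo-Einstein form. Let $\tau$ be the orthogonal projection on the closure of $\P$, and let $A_\theta=\tau P'\tau$. Our standing assumption, as in \cite{Ma}, is that $A_\theta\ge0$ and that its kernel consists of the constants. We put $\det A_\theta=\exp(-\zeta'_{A_\theta}(0))$ and define the scaling invariant functional
$$F(w)=\ln\frac{\det A_\theta}{\det A_{\tilde\theta}}-\zeta_{A_\theta}(0)\ln\frac{V(\tilde\theta)}{V(\theta)} .$$

Maalaoui \cite{Ma} introduced this determinant, following a question of Morpurgo, and observed that $\zeta_{A_\theta}(0)$ is conformally invariant. He stated that, for some undetermined $c_2$ and $c_3$,
\begin{equation}\label{old}
\zeta_{A_\theta}(0)=-\frac1{24\pi^2}\int Q'd\nu-1,\qquad F=-\frac1{24\pi^2}II+c_2III+c_3IV,
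\end{equation}
where
\begin{align*}
II(w)&=\int (wA_\theta w+2Q'w)\,d\nu-\Big(\int Q'd\nu\Big)\ln\frac{V(\tilde\theta)}{V(\theta)},\\
III(w)&=2\int R\big(\Delta_bw+\tfrac12|\nabla_bw|^2\big)-\big(\Delta_bw+\tfrac12|\nabla_bw|^2\big)^2d\nu
=\frac12\int R^2d\nu-\frac12\int\tilde R^2d\tilde\nu,\\
IV(w)&=-2\int w_0\big(R-\tfrac13|\nabla_bw|^2-\Delta_bw\big)d\nu .
\end{align*}
He then gave conditions on $c_2$, $c_3$ and $\int Q'd\nu$ for this combination to have a maximizer.

Both identities in (\ref{old}) need correction. On $S^3/\{\pm1\}$ we have
$$\zeta_{A_\theta}(s)=2\sum_{j=2,4,\dots}\frac{j+1}{(4j(j+1))^s},\qquad \zeta_{A_\theta}(0)=2\Big(\frac1{12}-1+\frac18\Big)=-\frac{19}{12},$$
while (\ref{old}) gives $-4/3$. We show in Section 4 that the second identity fails on $S^3$ for every $c_2$ and $c_3$. The cause is that the constant heat coefficient of $\tau P'\tau$ depends on the smoothing part of $\tau$, so it is not a local invariant.

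Let $\P_0\subset\P$ consist of the real parts of global CR functions, and let $b=\dim\P/\P_0$. Taking periods of the conjugate function gives $b\le b_1(M)$. Below, strictly convex means smooth with positive curvature.

\begin{theorem}[Conformal Index]\label{T1}
Let $M_t$, $0\le t\le1$, be a smooth family of boundaries of strictly pseudoconvex domains in a Stein surface, with a smooth family of pseudo-Einstein forms. If $M_0$ and $M_1$ satisfy the standing assumption, then $\zeta_{A_\theta}(0)-b-\frac1{96\pi^2}\int Q'd\nu$ takes the same value on both. In particular, if $M\subset\C^2$ is strictly convex, then
$$\zeta_{A_\theta}(0)=\frac1{96\pi^2}\int_MQ'd\nu-\frac{11}6 .$$
\end{theorem}

To state the determinant formula, let $S$ be the Szeg\H{o} projection on the space $\HH$ of $L^2$ CR functions, and let $\bar S$ be its conjugate. The operator $S\bar S$ is smoothing, and its singular values $1=\kappa_0>\kappa_1\ge\kappa_2\ge\cdots$ are the cosines of the angles between $\HH$ and $\bar\HH$. Set
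$$\G(\theta)=-\sum_{j\ge1}\ln(1-\kappa_j^2)\in[0,\infty).$$
For planar domains these angles go back to Friedrichs \cite{Fr}. On the circle, such a determinant gives the constant in the strong Szeg\H{o} theorem \cite{Wi}.

Let $k_j$ be the nonconstant eigenfunctions of $SP'S$, orthonormal in $L^2(d\nu)$, with eigenvalues $\lambda_j$. Let $s_\theta\in C^\infty(M)$ be the value at $s=0$ of the continuation of $V^{-1}+\sum\lambda_j^{-s}|k_j|^2$, and put
$$\Lambda(w)=\int w\Big(4s_\theta-\frac1{6\pi^2}\Delta_bR-\frac1{24\pi^2}Q'\Big)d\nu .$$
Finally, $\gamma(\theta)$ denotes the Gram determinant of a fixed basis of $\P/\P_0$ for the quotient $L^2(d\nu)$ norm.

\begin{theorem}\label{T2}
The restriction of $\Lambda$ to $\P_0$ is independent of the pseudo-Einstein form, and $\Lambda=0$ on the sphere. If $b=0$, then for all $w\in\P$,
\begin{equation}\label{det}
\begin{split}
\ln\frac{\det A_\theta}{\det A_{\tilde\theta}}={}&\frac1{48\pi^2}\int(wA_\theta w+2Q'w)\,d\nu+\frac1{12\pi^2}III(w)+\Lambda(w)\\
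&-2\ln\frac{V(\tilde\theta)}{V(\theta)}-\G(\tilde\theta)+\G(\theta).
\end{split}
\end{equation}
If $b>0$, one adds $\ln(\gamma(\tilde\theta)/\gamma(\theta))+\Phi_\theta([w])$ to the right side. Here $\Phi_\theta$ is a function on the $b$-dimensional space $\P/\P_0$, with $\Phi_\theta(0)=0$.
\end{theorem}

Thus $IV$ does not occur, and $\int wA_\theta w$ has the opposite sign to the one in (\ref{old}). This changes the extremal problem.

\begin{theorem}\label{T3}
One always has $\inf F=-\infty$. If $\zeta_{A_\theta}(0)<-5/3$, then $\sup F=+\infty$. This is the case for the boundary of every strictly convex domain in $\C^2$ that satisfies the standing assumption and is not biholomorphic to the ball.
\end{theorem}

By (\ref{Pk}) below, the standing assumption holds when $R\ge0$ and $b=0$. So Theorem \ref{T3} applies to every small nonspherical perturbation of $S^3$ in $\C^2$. The sphere itself has $\zeta_{A_\theta}(0)=-5/3$, and it behaves differently.

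\begin{theorem}\label{T4}
Let $\theta$ be the standard form on $S^3$.
\begin{itemize}
\item[(i)] If $w\in\P$ is invariant under $(z_1,z_2)\mapsto(z_1,e^{i\alpha}z_2)$, then $F(w)\le-\frac1{48\pi^2}II(w)\le0$.
\item[(ii)] $F(w)\le0$ for all $w\in\P$ that are small in the Folland--Stein space $W^{2,2}_H$.
\end{itemize}
In both cases $F(w)=0$ exactly when $e^w\theta$ is a constant multiple of the pull-back of $\theta$ by a CR automorphism.
\end{theorem}

We expect that $F\le0$ on the sphere with no symmetry or smallness assumption, but we have not proved it. We also leave open whether maximizers exist when $\zeta_{A_\theta}(0)>-5/3$.

\section{Residues and the Conformal Index}

From now on, integrals and norms refer to $d\mu=d\nu/4\pi^2$ unless another measure is written. The standard sphere has $R=2$ and $\mu(S^3)=1$. We use a unitary frame and put $N=-iT$, where $T$ is the Reeb field. For a CR function $k$, the commutation relations of \cite{Lee} give
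\begin{equation}\label{comm}
k_{1\bar1}=-Nk,\qquad (Nk)_{\bar1}=-i\Ab k_1,\qquad k_{11\bar1}=-2(Nk)_1+Rk_1 .
\end{equation}
Extending $P'$ complex linearly, we obtain for CR functions $k,k'$
\begin{equation}\label{Pk}
P'k=-4(Nk)_{1\bar1}-2(Rk_1)_{,\bar1},\qquad \tfrac14\langle P'k,k\rangle=\|Nk\|^2+\tfrac12\int R|k_1|^2,\qquad\int k'P'k=0 .
\end{equation}
Under $\tilde\theta=e^w\theta$, in unitary frames,
\begin{equation}\label{conf}
\begin{gathered}
e^w\tilde R=R-2\Delta_bw-2|w_1|^2,\qquad e^w\tilde A_{11}=A_{11}+iw_{11}-iw_1^2,\\
e^w\tilde\nabla_1\tilde\nabla_1k=k_{11}-2w_1k_1 .
\end{gathered}
\end{equation}

Let $\Pi_0$ be the projection on constants, and set
$$T_\chi=S\chi S,\qquad D=SNS+\Pi_0,\qquad B=\tfrac14SP'S+\Pi_0,\qquad Y=(1-S)NS .$$
We use the following known facts.
\begin{itemize}
\item[(a)] \cite{BS,BG} The Toeplitz operators $SQS$, with $Q$ classical pseudodifferential, form a filtered algebra. The operator $D$ is positive and elliptic of order 1. An operator of integer order $m$ equals $T_\chi D^m$ modulo order $m-1$, and we call $\chi$ its symbol. Symbols multiply, and $[D,T_\chi]$ has symbol $N\chi$. The construction depends smoothly on parameters.
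\item[(b)] \cite{BG,Gu} If $L$ is positive and elliptic of order $l>0$, then $L^{-s}$ is a holomorphic family of Toeplitz operators. For $X$ of integer order, the kernel of $XL^{-s}$ on the diagonal continues meromorphically with values in $C^\infty(M)$, and $\Tr(XL^{-s})=\res(X)/(ls)+O(1)$. The functional $\res$ is a trace independent of $L$. It vanishes in order $\le-3$, and $\res(T_\chi D^{-2})=\int\chi$.
\item[(c)] \cite{BdM,Hi1} $\res T_\chi$ is a constant times $\int\chi\psi$, where $\psi$ is the logarithmic coefficient of the Szeg\H{o} kernel. Moreover $\psi$ is a multiple of $(R_1-iA_{11,\bar1})_{,\bar1}$. So $\res S=0$, and $\res T_\chi=0$ for all $\chi$ if $\theta$ is pseudo-Einstein.
\item[(d)] \cite{BeG} Let $G$ be the partial inverse of $\Box=\bar\partial_b\bar\partial_b^*=-\nabla_{\bar1}\nabla_1$ on $(0,1)$-forms. Then $1-S=\bar\partial_b^*G\bar\partial_b$, and $S$ and $G$ have Heisenberg orders $0$ and $-2$.
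\end{itemize}

We write $\OO_m$ for an operator that loses at most $m$ Folland--Stein derivatives. A Toeplitz operator of order $m$ is $\OO_{2m}$. Conversely, a Toeplitz operator of integer order which is $\OO_{2m+1}$ has order at most $m$. In symbol computations we ignore smoothing operators, so that $NS=D+Y$. By (\ref{comm}) and (d), $Y=\OO_0$.

For a tensor $\chi$ of the appropriate type, put $[\chi]_{m,n}=(\nabla_1^nS)^*\chi\nabla_1^mS$. Integration by parts gives
\begin{equation}\label{ibp}
\begin{aligned}
{}[\chi]_{m,0}&=(-1)^mT_{\nabla_1^m\chi},& [\chi]_{1,1}&=T_\chi D+S\chi Y+T_{\chi_{\bar11}},\\
[\chi]_{m+1,1}&=-[\chi_{,1}]_{m,1}+D[\chi]_{m,0}+\OO_m,& [\chi]_{2,2}&=2T_\chi D^2+\OO_3 .
\end{aligned}
\end{equation}
In particular $[\chi]_{2,1}$ and $[\chi]_{3,1}$ have order 1, and the symbols of $[\chi]_{1,0}$ and $[\chi]_{2,1}$ are divergences.

The next proposition contains the residues we need. The density $R/2$ in (ii) is a form of the second coefficient computed in \cite{CHH}; we include a short proof.

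\begin{proposition}\label{Pres}
Let $\chi\in C^\infty(M)$ and let $f$ be a smooth CR function.
\begin{itemize}
\item[(i)] $S\chi Y$ has order $-1$ and symbol $\frac i2\big((\chi_1\Ab)_{,1}+\chi_1A_{\bar1\bar1,1}\big)$.
\item[(ii)] $[T_\chi,f]$ has order $-1$ and symbol $f_1\chi_{\bar1}$. Moreover $\res(T_\chi D^{-1})=\frac12\int R\chi$.
\item[(iii)] Let $L$ be a complex vector field with $(Lk)_{\bar1}=-iE_{\bar1\bar1}k_1$ for all CR functions $k$, and let $Y'=(1-S)LS$. Then $Y'^*Y$ has order $0$ and symbol $\frac12\Ab E_{11}$, and
$$\res(Y'^*YD^{-1})=\int\tfrac12R\Ab E_{11}+\tfrac16A_{\bar1\bar1,\bar1}E_{11,1}.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma$ be a tensor such that $\beta=\sigma\nabla_1^mS$ takes values in $(0,1)$-forms. Commuting $\nabla_{\bar1}$ to the right gives
\begin{equation}\label{box}
\Box\beta=c\beta D+\E,\qquad c=m+1,\quad \E=\OO_{m+1}.
\end{equation}
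For $m=0,1$ we compute $\E$ from (\ref{comm}). Applying (\ref{box}) to its leading terms gives $\E=\Box\eta+\OO_m$, where, on $\HH$,
$$\begin{array}{lll}
m=0:&\E=-\sigma_{,\bar1}\nabla_1-\sigma_{,1\bar1}+\sigma Y,&\eta=-\frac12\sigma_{,\bar1}\nabla_1D^{-1},\\[3pt]
m=1:&\E=\sigma_{,1}N-\sigma_{,\bar1}\nabla_1^2-(\sigma_{,1\bar1}+R\sigma)\nabla_1+2\sigma\nabla_1Y,&\eta=\sigma_{,1}-\frac13\sigma_{,\bar1}\nabla_1^2D^{-1}.
\end{array}$$
If $\beta$ takes values in the range of $\bar\partial_b$, then so does $\E$, and
\begin{equation}\label{Gb}
G\beta=c^{-1}(\beta-G\E)D^{-1}.
\end{equation}

Take $m=1$ and $\sigma=-i\Ab$. Then $Y=\bar\partial_b^*G\beta=\frac i2\Ab\nabla_1^2D^{-1}+\OO_{-1}$. Since $S\chi\bar\partial_b^*=S\chi_1$,
$$S\chi Y=\tfrac12S\chi_1(\beta-\eta)D^{-1}+\OO_{-3},$$
and (i) follows from (\ref{ibp}).

For two such operators $\beta,\beta'$ with the same $m$, using (\ref{Gb}) twice gives
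\begin{equation}\label{second}
\beta'^*G\beta=c^{-1}\beta'^*\beta D^{-1}+c^{-2}D^{-1}\big(\E'^*G\E-\beta'^*\E\big)D^{-1}.
\end{equation}
In the two cases below the left side is a Toeplitz operator, and hence so is each term. We have $\E'^*G\E=\E'^*\eta+\OO_{2m-1}$. By (\ref{ibp}) and the leading term of $Y$, both operators in the parentheses have order $m$. Modulo divergences, their symbols are
$$\begin{array}{c|c|c}
&\E'^*G\E&\beta'^*\E\\ \hline
\rule{0pt}{14pt}m=0&\frac12\sigma_{,\bar1}\overline{\sigma'_{,\bar1}}&\sigma_{,1}\overline{\sigma'_{,1}}\\[4pt]
m=1&\sigma_{,1}\overline{\sigma'_{,1}}+\frac23\sigma_{,\bar1}\overline{\sigma'_{,\bar1}}&\sigma_{,1}\overline{\sigma'_{,1}}-R\sigma\overline{\sigma'}.
\end{array}$$

For (ii), note that $[T_\chi,f]=Sf(1-S)\chi S=\beta'^*G\beta$, with $m=0$, $\sigma=\chi_{\bar1}$ and $\overline{\sigma'}=f_1$. This gives the symbol. By (b), there is a smooth $\varrho$ with $\res(T_\chi D^{-1})=\int\varrho\chi$ for all $\chi$. Since $\res$ is a trace, (\ref{second}) and (\ref{comm}) give
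$$0=\int\chi_{\bar1}\big(\varrho f_1+f_{1\bar11}-\tfrac12f_{11\bar1}\big)=\int\chi_{\bar1}f_1\big(\varrho-\tfrac12R\big).$$
Hence $((\varrho-R/2)f_1)_{,\bar1}=0$. At any given point, embeddability provides an $f$ with $f_1=0$ and $Nf\neq0$. So $\varrho=R/2$.

For (iii), we have $Y'^*Y=\beta'^*G\beta$, with $m=1$, $\sigma=-i\Ab$ and $\sigma'=-iE_{\bar1\bar1}$. By (i), (ii) and (\ref{ibp}),
\begin{equation}\label{r11}
\res([\chi]_{1,1}D^{-2})=\tfrac12\int R\chi .
\end{equation}
Inserting this and the table in (\ref{second}) proves (iii).
\end{proof}

Write $\zeta_B(s)=\Tr B^{-s}$ and $\zeta_D(s)=\Tr D^{-s}$. Let $\delta$ denote the derivative along $e^{tw}\theta$ at $t=0$. For $w\in\P$ the quadratic form of $P'$ is fixed, while the measure becomes $e^{2tw}d\mu$. Thus $\delta\zeta_B(s)=2s\Tr(T_w(B^{-s}-\Pi_0))$. By (c), $s_\theta$ is well defined, $\delta\zeta_B(0)=0$, and
\begin{equation}\label{first}
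\delta\ln\frac{\det B}{V}=-2\Tr(T_wB^{-s})\big|_{s=0}=-2\int ws_\theta\,d\nu .
\end{equation}

\begin{proposition}\label{Psplit}
For a pseudo-Einstein form,
\begin{gather}
\zeta_{A_\theta}(0)=2\zeta_B(0)-2+b,\qquad \zeta_B(0)=\zeta_D(0)-\int\big(\tfrac1{16}R^2+\tfrac14|A|^2\big),\label{zetas}\\
\ln\det A_\theta=2\ln\det B+\G(\theta)-\ln\gamma(\theta)+C_M,\label{split}
\end{gather}
where $C_M$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
Since $S\bar S$ is smoothing and $\HH\cap\bar\HH=\C$, the sum $\HH+\bar\HH$ is closed. So the closure of $\P\otimes\C$, modulo constants, is $\HH/\C\oplus\bar\HH/\C\oplus\mathcal N$, with $\dim\mathcal N=b$. By (\ref{Pk}) and the ellipticity of $B$, we can choose $\mathcal N$ to consist of smooth functions and the sum to be orthogonal for the form of $P'$.

Let $q$ be the quotient $L^2$ product on this space. Let $q_0$ be the product that makes the three summands orthogonal, agrees with $q$ on the first two, and agrees with the form of $P'$ on $\mathcal N$. Then $q=q_0(C\cdot,\cdot)$, with $C>0$ and $C-1$ smoothing. Taking Schur complements gives $\det C=\mathrm{const}\cdot e^{-\G}\gamma$.

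The operator $A_0$ that represents $P'$ with respect to $q_0$ consists of two copies of $4B|_{\HH/\C}$ and the identity of $\mathcal N$. Also $A_\theta=C^{-1}A_0$. For $C_t=1+t(C-1)$ and $A_t=C_t^{-1}A_0$,
$$\partial_t\Tr A_t^{-s}=s\Tr(C_t^{-1}\dot C_tA_t^{-s}).$$
The last trace is entire, and equals $\partial_t\ln\det C_t$ at $s=0$. This proves (\ref{split}) and the first identity in (\ref{zetas}).

By (\ref{Pk}), $B=D^2+W$, where $W=Y^*Y+\frac12[R]_{1,1}$. Differentiating along $D^2+tW$ gives
$$\zeta_B(0)-\zeta_D(0)=-\tfrac12\int_0^1\res\big(W(D^2+tW)^{-1}\big)dt=-\tfrac12\res(WD^{-2})+\tfrac14\res\big((WD^{-2})^2\big).$$
By Proposition \ref{Pres} and (\ref{r11}), the two residues are $\int(\frac12|A|^2+\frac14R^2)$ and $\frac14\int R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For an arbitrary contact form, put
$$I=\zeta_D(0)-\int\big(\tfrac1{12}R^2+\tfrac16|A|^2\big).$$
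By (\ref{zetas}), the quantity in the theorem is $2I-2$. By Gray's theorem, we may view the family as a path $(J_t,\theta_t)$ on a fixed contact manifold. It is enough to show that, at a pseudo-Einstein structure, $I$ is stationary in $\theta$ and in $J$ separately.

Vary $\theta$ by an arbitrary smooth $w$. The quadratic form of $SNS$ is $\int|k_1|^2$, so $\delta D=[w]_{1,1}-2T_wD$. We use (c), (\ref{ibp}), Proposition \ref{Pres} and $iA_{\bar1\bar1,1}=-R_{\bar1}$ to get
$$\delta\zeta_D(0)=-\res(\delta D\,D^{-1})=-\tfrac i2\int w_1A_{\bar1\bar1,1}-\tfrac12\int Rw_{\bar11}=-\tfrac12\int R\Delta_bw .$$
By (\ref{conf}), $\delta\int R^2=4\,\delta\int|A|^2=-4\int R\Delta_bw$. Hence $\delta I=0$.

Now fix $\theta$ and write the variation of $J$ as $\dot Z_{\bar1}=iE_{\bar1\bar1}Z_1$. Then \cite{CL}
$$\dot A_{\bar1\bar1}=-iE_{\bar1\bar1,0}=E_{\bar1\bar1,\bar11}-E_{\bar1\bar1,1\bar1}-2RE_{\bar1\bar1},\qquad
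\dot R=-2\im E_{11,\bar1\bar1}-2\re(\Ab E_{11}).$$
Put
$$I_1=\re\int A_{\bar1\bar1,\bar1}E_{11,1},\qquad I_2=\re\int A_{\bar1\bar1,1}E_{11,\bar1},\qquad I_3=\re\int R\Ab E_{11}.$$
Integration by parts and the pseudo-Einstein condition give
$$\partial_t\int|A|^2=-2I_1+2I_2-4I_3,\qquad\partial_t\int R^2=-4I_2-4I_3 .$$
Let $L$ be the complex vector field on $M$ that acts on holomorphic functions as the velocity of the family does. Differentiating $Z_{\bar1}k=0$ and $Sk=k$ shows that $L$ is as in Proposition \ref{Pres}(iii), and that $\dot SS=Y'$. Therefore
$$\partial_t\zeta_D(0)=-\res\big((Y'^*Y+Y^*Y')D^{-1}\big)=-I_3-\tfrac13I_1 ,$$
and $\dot I=0$.

A strictly convex domain is joined to the ball by Minkowski sums, and Fefferman's contact forms are pseudo-Einstein along this path. On the sphere, $\int Q'd\nu=16\pi^2$ and $\zeta_D(0)=1-\frac1{12}-\frac12$. So $\zeta_B(0)=\frac16$ and $\zeta_{A_\theta}(0)=-\frac53$, which gives the constant $-\frac{11}6$.
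\end{proof}

\section{The Determinant Formula}

The function $s_\theta$ in (\ref{first}) is not local, but its variation is a residue. This is a general feature of regularized traces; see \cite{PR}. We compute the residue against CR functions.

\begin{proposition}\label{Pvar}
For a smooth CR function $f$, put $\Gamma(f)=\Tr(fB^{-s})|_{s=0}$. For every $w\in\P$,
$$\delta\Big(\Gamma(f)+\frac i6\int\Ab f_{11}\Big)=\frac1{24}\int wP'f .$$
\end{proposition}

\begin{proof}
Let $\Theta X=BXB^{-1}-X$ and $\Xi X=B^{-1/2}XB^{1/2}-X$. Both operations lower the order by one. Since $\delta B=-2T_wB$ modulo smoothing operators, the resolvent expansion gives
$$\delta(B^{-s})\sim-2\sum_{j\ge0}\binom{-s}{j+1}\Theta^j(T_w)B^{-s}.$$
We have $1+\Theta=(1+\Xi)^{-2}$, so $1-\frac12\Theta+\frac13\Theta^2=1+\Xi-\frac16\Xi^2$ modulo $\Xi^3$. Also $\Xi^2T_w$ has symbol $N^2w$. By (b),
$$\delta\Gamma(f)=\res\big(f(1-\tfrac12\Theta+\tfrac13\Theta^2)T_w\big)=\res(T_wB^{1/2}fB^{-1/2})+\tfrac16\int Nf\,Nw .$$

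Write $B^{1/2}=(1+X)D$, where $X$ has order $-1$ and symbol $R/4$. Then $B^{1/2}fB^{-1/2}=DfD^{-1}+[X,f]$ modulo order $-3$. By Proposition \ref{Pres}(ii),
$$\res(T_w[X,f])=\res([f,T_w]X)=-\tfrac14\int Rf_1w_{\bar1}.$$
Next, $T_wDf=T_{w\,Nf}+T_{wf}D+S(wf)Y-SwYf$. So (c) and Proposition \ref{Pres} give
\begin{align*}
\res(T_wDfD^{-1})&=\tfrac12\int Rw\,Nf+\tfrac i2\int wf_1A_{\bar1\bar1,1}+\tfrac i2\int\Ab f_1w_1\\
&=\tfrac12\int Rf_1w_{\bar1}+\tfrac i2\int\Ab f_1w_1 ,
\end{align*}
where the second line uses $iA_{\bar1\bar1,1}=-R_{\bar1}$. Finally, $Nw=w_{\bar11}-w_{1\bar1}$, and $\int w_{1\bar1}Nf=i\int\Ab f_1w_1$ by (\ref{comm}). Collecting the terms,
$$\delta\Gamma(f)=\tfrac14\int Rf_1w_{\bar1}+\tfrac i3\int\Ab f_1w_1+\tfrac16\int w_{\bar11}Nf .$$
On the other hand, (\ref{conf}) and (\ref{comm}) give
\begin{align*}
\delta\Big(\tfrac i6\int\Ab f_{11}\Big)&=\tfrac16\int w_{\bar1\bar1}f_{11}-\tfrac i3\int\Ab f_1w_1\\
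&=-\tfrac13\int w_{\bar11}Nf-\tfrac16\int Rf_1w_{\bar1}-\tfrac i3\int\Ab f_1w_1 .
\end{align*}
The sum is $-\frac16\int w_{\bar11}Nf+\frac1{12}\int Rf_1w_{\bar1}$, which is $\frac1{24}\int wP'f$ by (\ref{Pk}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The pseudo-Einstein condition gives $i\int\Ab f_{11}=-\int R\Delta_bf$. For $v=f+\bar f$, Proposition \ref{Pvar} therefore reads
$$\delta\int v\Big(4s_\theta-\frac1{6\pi^2}\Delta_bR\Big)d\nu=\frac1{24\pi^2}\int vP'w\,d\nu .$$
Since $\delta\int vQ'd\nu=\int vP'w\,d\nu$ \cite{CaY}, the number $\Lambda(v)$ is independent of $\theta$. For the standard form on the sphere, $s_\theta=\zeta_B(0)/4\pi^2=1/24\pi^2$ and $Q'=4$, so $\Lambda=0$.

By (\ref{first}), the derivative of $-2\ln(\det B/V)$ at $\tilde\theta=e^w\theta$ in the direction $v\in\P_0$ is
$$4\int vs_{\tilde\theta}\,d\tilde\nu=\Lambda(v)+\frac1{24\pi^2}\int v(P'w+Q')\,d\nu+\frac1{6\pi^2}\int\tilde R\tilde\Delta_bv\,d\tilde\nu .$$
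This is also the derivative of the first line of the right side of (\ref{det}). Hence these two functions of $w$ differ by a function of the class $[w]\in\P/\P_0$. Now apply (\ref{split}).
\end{proof}

\section{Extremals of the scaling invariant functional}

Since $\int(R^2-4|A|^2)\,d\nu$ is invariant, Theorem \ref{T2} gives, for $w=f+\bar f\in\P_0$,
\begin{equation}\label{F}
\begin{split}
F(w)={}&\tfrac23\|Nf\|^2+\tfrac13\int R|f_1|^2-\tfrac23\int\big(|A_{11}+if_{11}-if_1^2|^2-|A|^2\big)+\tfrac16\int Q'w+\Lambda(w)\\
&-(2+\zeta_{A_\theta}(0))\ln\frac{V(\tilde\theta)}{V(\theta)}-\G(\tilde\theta)+\G(\theta)+\ln\frac{\gamma(\tilde\theta)}{\gamma(\theta)} .
\end{split}
\end{equation}

We first evaluate this on forms that concentrate at a point $p$. Choose local CR functions $z,h_0$ vanishing at $p$, such that $z=x+iy$ and $t=\im h_0$ are coordinates and
$$2\re h_0=|z|^2+t^2+O(|(z,t)|^3).$$
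Let $d$ be positive away from $p$ and equal to $(|z|^4+t^2)^{1/4}$ near $p$. We may normalize the coordinates so that $Z_1=\partial_z-\frac i2\bar z\partial_t$ and $d\mu=dx\,dy\,dt/2\pi^2$, up to terms of higher order for the Heisenberg dilations.

Let $\chi$ be a cut-off function equal to 1 near $p$. Then $\bar\partial_b(\chi/h_0)$ is smooth, so $S(\chi/h_0)-\chi/h_0$ is smooth by (d). For a large constant $C$, put $h=(S(\chi/h_0)+C)^{-1}$. This is a smooth CR function, and
$$\re h>0\ \text{ off }p,\qquad h=h_0+O(d^4),\qquad h_{11}=O(d),\qquad Nh(p)=-1 .$$
Put $h_\eps=h+\eps$, $f_\eps=-\ln h_\eps$ and $w_\eps=2\re f_\eps$. Note that $|h_\eps|\asymp d^2+\eps$.

\begin{proposition}\label{Pbub}
$\G(e^{w_\eps}\theta)$ has a finite limit as $\eps\to0$.
\end{proposition}

\begin{proof}
For a function $r$, put $K(r)=Sr\bar S$. Products of CR functions are CR, so $K(r)=K(Sr)$. The Hilbert--Schmidt norm is given by
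\begin{equation}\label{HS}
\|K(r)\|_2^2=\iint S(x,y)^2\,r(y)\overline{r(x)} .
\end{equation}
By \cite{BS}, $S(x,y)=\int_0^\infty e^{i\lambda\varphi}a(x,y,\lambda)\,d\lambda$, where $\im\varphi\ge c|x-y|^2$, and where $T_x\varphi=1$ and $a=\lambda+O(1)$ on the diagonal. Squaring convolves the amplitude with itself, which produces the leading term $\lambda^3/6$. So the operator with kernel $S(x,y)^2$ differs from $\frac16N^2S$ by an operator of Sobolev order $3/2$. For CR functions $k$ we obtain
\begin{equation}\label{HS2}
\|K(k)\|_2^2=\tfrac16\|Nk\|^2+O(\|k\|^2_{H^{3/4}}).
\end{equation}
In particular, $K$ is continuous from $W_H^{2,2}$ to the Hilbert--Schmidt class.

Multiplication by $h_\eps^{-2}$ is unitary from $L^2(e^{2w_\eps}d\mu)$ to $L^2(d\mu)$. It sends $\HH$ to $\HH$ and $\bar\HH$ to $u_\eps\bar\HH$, where $u_\eps=\bar h_\eps^2/h_\eps^2$. So the $\kappa_j$ are the singular values of $K(u_\eps)$. The value $\kappa_0=1$ corresponds to $K(u_\eps)\bar e_\eps=e_\eps$, where $e_\eps=h_\eps^{-2}/\|h_\eps^{-2}\|$ tends weakly to $0$.

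The $(1,0)$ vector field $X=\chi zZ_1$ satisfies $\operatorname{div}X=1+O(d)$, $Xh=h+\bar h+O(d^3)$ and $X\bar h=0$. With $\varphi_\eps=(\bar h+3\eps)/h_\eps$ and $v_\eps=4\eps^2h_\eps^{-2}$, a direct computation gives
$$u_\eps=v_\eps+r_\eps-\operatorname{div}(\varphi_\eps X),\qquad r_\eps=\varphi_\eps\Big(\operatorname{div}X-1-\frac{Xh-h-\bar h}{h_\eps}\Big).$$
The projection $S$ annihilates the divergence. The horizontal derivatives of $r_\eps$ of order $j\le2$ are $O(d^{1-j})$, uniformly in $\eps$, and $1/d\in L^2$. By dominated convergence, $r_\eps$ converges in $W_H^{2,2}$. Hence $K(r_\eps)$ converges in Hilbert--Schmidt norm to some $K_0$.

The functions $v_\eps$ are uniformly bounded and tend to $0$ off $p$. So $K(v_\eps)\to0$ weakly, and $K_0=K(\bar h^2/h^2)$. By scaling,
$$\frac16\|Nv_\eps\|^2\longrightarrow\frac{64}{6}\int\frac{dx\,dy\,dt}{2\pi^2\,\big|1+\frac12|z|^2+it\big|^6}=1 .$$
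By interpolation $v_\eps\to0$ in $H^{3/4}$, so (\ref{HS2}) gives $\|K(u_\eps)\|_2^2\to1+\|K_0\|_2^2$.

Let $K_\eps'$ be $K(u_\eps)$ with the rank one part $\bar e_\eps\mapsto e_\eps$ removed. Then $K_\eps'\to K_0$ weakly and $\|K'_\eps\|_2\to\|K_0\|_2$. So the convergence holds in norm, and $e^{-\G}\to\det(1-K_0^*K_0)$.

It remains to see that $\|K_0\|<1$. Otherwise there are nonzero $k,k'\in\HH$ with $h^2k=\overline{h^2k'}$. This function is both CR and anti-CR, hence a nonzero constant. That is impossible, because $h^{-2}\notin L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For nonconstant $w\in\P_0$, (\ref{F}) and $\G\ge0$ give
\begin{equation}\label{quartic}
F(tw)\le-\tfrac23t^4\int|w_1|^4+O(t^3)\qquad(t\to\infty).
\end{equation}
So $\inf F=-\infty$.

For $f=f_\eps$, both $f_1$ and $f_{11}-f_1^2=-h_{11}/h_\eps$ are $O(1/d)$, hence bounded in $L^2$. The function $w_\eps$ is bounded in $L^1$ and bounded below, so $\gamma(e^{w_\eps}\theta)\ge c>0$. In the coordinates above,
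$$\|Nf_\eps\|^2=\int\frac{|Nh|^2}{|h_\eps|^2}=\ln\frac1\eps+O(1),\qquad V(e^{w_\eps}\theta)\asymp\eps^{-2}.$$
Now (\ref{F}) and Proposition \ref{Pbub} give
$$F(w_\eps)\ge-2\Big(\zeta_{A_\theta}(0)+\frac53\Big)\ln\frac1\eps-C .$$

Finally, let $M=\partial\Omega$ with $\Omega$ strictly convex. The formula of Burns and Epstein \cite{BE}, in the form \cite[Theorem 1.2]{CaY}, states that
$$1-\frac1{16\pi^2}\int Q'd\nu=\int_\Omega\Big(c_2-\frac13c_1^2\Big)$$
for the Chern forms of the complete K\"ahler--Einstein metric. The integrand is nonnegative. It vanishes identically only if the holomorphic sectional curvature is constant, and then $\Omega$, being simply connected, is biholomorphic to the ball. In all other cases Theorem \ref{T1} gives $\zeta_{A_\theta}(0)<-5/3$.
\end{proof}

We turn to the standard sphere, where $\G(\theta)=0$. Put $\mathcal J=II(w)/16\pi^2$ and $\mathcal T=\|f_{11}-f_1^2\|^2$. Then (\ref{F}) becomes
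\begin{equation}\label{Fs}
F(w)=\tfrac13\mathcal J-\tfrac23\mathcal T-\G(e^w\theta).
\end{equation}
Let $f$ be a homogeneous holomorphic polynomial of degree $j\ge1$, with $\|f\|=1$. Along $tw$, modulo $O(t^3)$,
\begin{equation}\label{hess}
\mathcal J=2(j-1)(j+2)t^2,\qquad\mathcal T=2j(j-1)t^2,\qquad\G=\tfrac23(j-1)(j+6)t^2 .
\end{equation}
For the last formula, the $t$-derivative of the pairing of $\HH/\C$ with $\bar\HH/\C$ is $2K(f)$, with the row and the column of the constants removed. So $\G=4t^2(\|K(f)\|_2^2-2)+O(t^3)$. Using (\ref{HS}) with $S(x,y)=(1-x\cdot\bar y)^{-2}$ gives $\|K(f)\|_2^2=(j+2)(j+3)/6$.

It follows that $F(tw)=-\frac1{24\pi^2}II(tw)+O(t^3)$. The quadratic part of $IV$ vanishes on the sphere, while that of $III$ does not for $j\ge2$. So (\ref{old}) would force $c_2=0$, and then $F(tw)=O(t^3)$ as $t\to\infty$. This contradicts (\ref{quartic}), so the second identity in (\ref{old}) fails for all $c_2$ and $c_3$.

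An upper bound for $F$ requires a lower bound for $\G$.

\begin{proposition}\label{Pplanar}
If $f=f(z_1)$, then $\G(e^w\theta)\ge\mathcal J-\mathcal T$.
\end{proposition}

\begin{proof}
Assume $f(0)=0$. Decompose $\HH$ and $\bar\HH$ under rotations of $z_2$. Only the invariant functions contribute to $\G$, and the image of $\mu$ under $z=z_1$ is $dA/\pi$ on the unit disc. We may therefore work in $L^2(|g|^2dA)$, with $g=e^{2f}$. There $S$, $\bar S$ and $\tau$ are the projections on holomorphic, antiholomorphic and harmonic functions, and $S+\bar S-\tau$ is trace class. Put $\mathcal D(f)=\frac1\pi\int|f'|^2dA$ and $V=\frac1\pi\int|g|^2dA$. Then
$$\mathcal J=2\mathcal D(f)-\ln V,\qquad\mathcal T=\frac1\pi\int|f''-f'^2|^2(1-|z|^2)^2dA .$$
We replace $f$ by $f_t(z)=f(tz)$, for complex $|t|<1$, and put $\phi=\partial_tf_t$. We will identify $\mathcal J-\G$ through its Laplacian in $t$.

\smallskip
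\noindent{\it Step 1.} With the notation in the proof of Proposition \ref{Psplit},
$$\partial_t\ln\det C=\Tr\big((q^{-1}-q_0^{-1})\partial_tq\big)+\Tr\big(q_0^{-1}\partial_t(q-q_0)\big).$$
The last operator is off-diagonal and has trace zero. Hence $\partial_t(\G+\ln V)=2\Tr(\phi(S+\bar S-\tau))$. The projection $P$ on a fixed subspace satisfies $\partial_{\bar t}P=2P\bar\phi(1-P)$, and this vanishes for $P=S$. Thus
\begin{align}
\partial_t\partial_{\bar t}(\G+\ln V)&=4\Tr\big(\phi\bar S\bar\phi(1-\bar S)-\phi\tau\bar\phi(1-\tau)\big)\notag\\
&=4\|(1-\bar S)\phi\bar S\|_2^2-4\|(1-\tau)\phi\tau\|_2^2\notag\\
&=4\mathcal D(\phi)-4\|\tau\phi(1-\tau)\|_2^2 .\label{levi}
\end{align}
In the second line we dropped a trace class operator that is strictly triangular for the flag $\bar S\le\tau\le1$. In the third we used that $\tau$ is real, and the classical identity $\|(1-S)\bar\phi S\|_2^2=\mathcal D(\phi)$ for the Bergman space. Multiplication by $g$ removes the weight from this identity.

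\smallskip
\noindent{\it Step 2.} Let $\partial=g^{-1}\partial_z$, which is differentiation in the flat coordinate $\xi=\int g\,dz$. Then $\|\partial u\|=\|\bar\partial u\|$ for $u\in H_0^1$. So $\|\partial^2\psi\|=\|\partial\bar\partial\psi\|$ on $H_0^2$, and we use this as the norm of $H_0^2$. The range of $\partial\bar\partial$ on $H_0^2$ is the range of $1-\tau$. Let $\Pi$ be the projection on $(\partial^2H_0^2)^\perp=\ker\bar\partial^2$. Let $G_2$ be the inverse of $\partial^2$, extended by zero on the range of $\Pi$. It is Hilbert--Schmidt on $L^2$.

For $\psi\in H_0^2$ we have $\tau(\phi\,\partial\bar\partial\psi)=-\tau\bar\partial(\psi\,\partial\phi)$. The norm of this function is
$$\inf_{\eta\in H_0^2}\|\bar\partial(\psi\,\partial\phi-\partial\eta)\|=\inf_{\eta\in H_0^2}\|\partial(\psi\,\partial\phi-\partial\eta)\|=\|\Pi\partial(\psi\,\partial\phi)\| .$$
Put $\omega=\partial^2\phi$. Since $2\partial(\psi\,\partial\phi)=\partial^2(\phi\psi)-\phi\,\partial^2\psi+\omega\psi$, we get
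\begin{equation}\label{two}
4\|\tau\phi(1-\tau)\|_2^2=\|\Pi\phi(1-\Pi)-\Pi\omega G_2\|_2^2 .
\end{equation}

The map $u\mapsto e^{3f-\bar f}u$ is unitary onto $L^2(dA)$. It sends $\partial^2\psi$ to $L_t(e^{-w}\psi)$ and $\omega\psi$ to $(\partial_tL_t)(e^{-w}\psi)$, where
$$L_t=\partial_z^2+f_t''-f_t'^2:\ H_0^2\longrightarrow L^2(dA).$$
Give the domain of $L_t$ the norm $\|L_0\psi\|$. Its reproducing kernel is the Green function of $(\partial_z\partial_{\bar z})^2$ on the clamped disc, which equals $(1-|z|^2)^2/\pi$ on the diagonal. Therefore
\begin{equation}\label{LT}
\|L_t-L_0\|_2^2=\mathcal T .
\end{equation}
In particular, $\Pi$ becomes a Hilbert--Schmidt perturbation of its value at $t=0$.

\smallskip
\noindent{\it Step 3.} We expand the right side of (\ref{two}). The range of $\Pi$ consists of the $L^2$ functions $k+\bar\xi k'$ with $k,k'$ holomorphic. Multiplication by $z$ on this space is subnormal. At $t=0$ it has the cyclic set $\{1,\bar z\}$, so $[z,\Pi]$ is Hilbert--Schmidt by the Berger--Shaw theorem \cite{MP}. By Step 2 the same holds for all $t$. On this space, $z-\lambda$ is invertible for $|\lambda|>1$, and is injective with range of codimension 2 for $|\lambda|<1$. So the principal function is 2 on the disc, and the trace formula of Helton--Howe and Carey--Pincus \cite{MP} gives
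$$\|\Pi\phi(1-\Pi)\|_2^2=\Tr[\Pi\bar\phi\Pi,\Pi\phi\Pi]=2\mathcal D(\phi).$$

Since $\bar\phi$ commutes with $\partial^2$, we have $G_2\bar\phi(1-\Pi)=\bar\phi G_2$. Hence $[G_2,\bar\phi]=G_2(1-\Pi)\bar\phi\Pi$ is trace class, and the cross term is
$$\Tr\big((1-\Pi)\bar\phi\Pi\omega G_2\big)=\Tr[G_2\omega,\bar\phi].$$
This vanishes by a theorem of Weiss \cite{We}: a trace class commutator of a normal operator and a Hilbert--Schmidt operator has trace zero. Now (\ref{levi}), (\ref{two}) and $\partial_t\partial_{\bar t}\mathcal D(f_t)=\mathcal D(\phi)$ yield
$$\partial_t\partial_{\bar t}(\mathcal J-\G)=\|\Pi\omega G_2\|_2^2 .$$

\smallskip
\noindent{\it Step 4.} The operator $H=L_t^*L_t$ is positive and invertible, and $H-1$ is Hilbert--Schmidt. Put
$$U(t)=\Tr(\ln H-H+1)+\|L_t-L_0\|_2^2 .$$
Since $L_t$ is holomorphic in $t$, writing $\dot L=\partial_tL_t$ we find
$$\partial_t\partial_{\bar t}U=\Tr\big(H^{-1}\dot L^*(1-L_tH^{-1}L_t^*)\dot L\big)=\|\Pi\omega G_2\|_2^2 .$$
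So $\mathcal J-\G-U$ is harmonic in $t$. It is radial and vanishes at $0$, hence it vanishes identically. Finally, $\ln x\le x-1$ and (\ref{LT}) give $U\le\mathcal T$. Let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
In case (i), $f$ depends only on $z_1$. Since $\G\ge0$, Proposition \ref{Pplanar} gives $\G\ge\frac23(\mathcal J-\mathcal T)$. Then (\ref{Fs}) gives $F\le-\frac13\mathcal J$. By \cite{BFM}, $\mathcal J\ge0$, with equality only for the forms named in the theorem. For these forms $F=0$, because $F$ is invariant under automorphisms and scaling.

For (ii), let $\epsilon=\|w\|_{W_H^{2,2}}$ be small, and extend $w$ pluriharmonically to the ball. The function $w+\ln(1-|z|^2)$ has a critical point $a=O(\epsilon)$. Pull back $e^w\theta$ by an automorphism close to the identity that sends $0$ to $a$, and rescale. The new conformal factor is still $O(\epsilon)$, and its homogeneous expansion is $f=\sum_{j\ge2}f^{(j)}$.

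Let $n=\|f\|_{W_H^{2,2}}$, so that $n^2\asymp\sum j^2\|f^{(j)}\|^2$. We use (\ref{hess}), the embedding $W_H^{2,2}\subset W_H^{1,4}$, and the Moser--Trudinger inequality of \cite{BFM} to get
$$\tfrac23\mathcal T-\tfrac13\mathcal J=\tfrac23\sum_{j\ge2}(j-1)(j-2)\|f^{(j)}\|^2+O(n^3).$$
Moreover $\G\ge\sum_{j\ge1}\kappa_j^2$. This sum dominates the squared Hilbert--Schmidt norm of the pairing restricted to the span of $z_1,z_2$, which is $\frac{16}3\|f^{(2)}\|^2+O(n^3)$. Hence $F\le-cn^2$ for small $n$. This proves (ii) and its equality case.
\end{proof}

\end{document}
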